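\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Jacobian modules with non-unimodal Hilbert function]
{Jacobian modules with non-unimodal Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct hypersurfaces in $\PP^n$ with isolated weighted homogeneous singularities whose Jacobian module has a non-unimodal Hilbert function. This answers a question of Dimca and Saito, and shows that the Lefschetz theorem of Dimca and Popescu for plane curves extends to no higher dimension. In $\PP^3$ there are examples in every degree $d\geq 12$.
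\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $V:f=0$ be a hypersurface of degree $d$ in the complex projective space $\PP^n$, $n \geq 2$, with at most isolated singularities. The partial derivatives of $f$ generate an ideal $J_f$ in $S=\C[x_0,\dots,x_n]$. If $I_f$ is the saturation of this ideal, the finite dimensional graded module
$$N(f)=I_f/J_f$$
is called the {\it Jacobian module} of $f$. We set $\nu_j=\dim N(f)_j$ and $T=(n+1)(d-2)$. The module $N(f)$ is self-dual, so that $\nu_j=\nu_{T-j}$, see \cite{DS}, \cite{Se}, \cite{SW}. Its Hilbert function is therefore {\it unimodal} exactly when
\begin{equation} \label{uni}
\nu_j\geq \nu_{j+1} \ \ \text{ for all } j\geq T/2.
\end{equation}
We say that $N(f)$ has the {\it Lefschetz property} if the multiplication $N(f)_j\to N(f)_{j+1}$ by a general linear form is injective for $j<T/2$ and surjective for $j\geq T/2$. This property implies \eqref{uni}.

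When $V$ is smooth, $N(f)$ is an Artinian complete intersection and \eqref{uni} is clear. The Lefschetz property is then known for $n=2$ by \cite{HMNW}. For smooth hypersurfaces of higher dimension it is an open problem, see \cite{Il} and the recent paper \cite{BMMN}.

When $V$ is singular, the numbers $\nu_j$ depend on the position of the singular points, and Dimca and Saito raised the question of their unimodality in \cite{DS}. Dimca and Popescu proved that the Lefschetz property, and hence \eqref{uni}, holds for every reduced plane curve, see Corollary 4.3 in \cite{DP}. Their argument applies to almost complete intersections of dimension one in three variables. An example of Conca, included in \cite{DP}, shows that this more general statement fails in four variables. For Jacobian modules with $n\geq 3$ there are partial results on Lefschetz properties in \cite{DI}, but to our knowledge both parts of the following question have remained open.

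\begin{question} \label{q}
Let $V:f=0$ be a hypersurface with isolated singularities in $\PP^n$, $n\geq 3$. Is the Hilbert function of $N(f)$ unimodal? Does $N(f)$ have the Lefschetz property?
\end{question}

In this note we show that both answers are negative for every $n\geq 3$, even if all the singularities are weighted homogeneous. The simplest non-unimodal example we have is the surface of degree $12$
\begin{equation} \label{ex12}
V: f=\prod_{i=1}^{3}\prod_{j=1}^{4}(x_0+ix_1+jx_2+ijx_3)+\ell^{12}=0,
\end{equation}
where $\ell$ is a general linear form. Here $T=40$ and
$$(\nu_{17},\dots,\nu_{23})=(52,55,54,54,54,55,52).$$
In all our examples, the singular subscheme of $V$ is cut out by powers of linear forms on a scheme of codimension two which is not arithmetically Cohen-Macaulay. The failure of the Cohen-Macaulay property produces new elements of $I_f$, and we place them just above the middle degree $T/2$.

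In the second section we express $\nu_j$ through the Hilbert function of the singular subscheme, see Proposition \ref{propN}, and prove two auxiliary lemmas.

The third section deals with surfaces. Starting from plane arrangements, we show in Theorem \ref{thmS} that the Lefschetz property fails in every degree $d\geq 9$ and that unimodality fails in every degree $d\geq 12$. The surface \eqref{ex12} is worked out in Example \ref{exS}.

In the fourth section we replace the arrangement by a monomial ideal attached to a polygon. This gives non-unimodal examples for every $n\geq 4$ and every sufficiently large degree, see Theorem \ref{thmH}.

\section{Jacobian modules and singular subschemes} \label{sec2}

Let $\mm=(x_0,\dots,x_n)$ and let $M(f)=S/J_f$ be the Milnor algebra, so that $N(f)=H^0_{\mm}(M(f))$. The ideal $I_f$ defines the singular subscheme of $V$. At a singular point this subscheme is given by the Tjurina ideal, generated by a local equation of $V$ and its partial derivatives. Its length is the total Tjurina number $\tau(V)$. We put
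$$H_f(j)=\dim (S/I_f)_j \ \ \text{ and } \ \ \sum_j\gamma_jt^j=\Big(\frac{1-t^{d-1}}{1-t}\Big)^{n+1}.$$
Thus $\gamma_j=\gamma_{T-j}$ is the Hilbert function of the Milnor algebra of a smooth hypersurface of degree $d$.

The following formula is known, see \cite{D} and \cite{DS}. For plane curves, the same combination of an Euler characteristic and a duality gives the numerical test for freeness in the second section of \cite{DSt}. We include the short proof.

\begin{prop} \label{propN}
For every integer $j$ one has
$$\nu_j=\gamma_j+\tau(V)-H_f(j)-H_f(T-j).$$
\end{prop}

\proof
The ideal $J_f$ has grade at least $n$. By Theorem 1.6.16 in \cite{BH}, the Koszul complex of the $n+1$ partial derivatives has no homology other than $H_0=M(f)$ and
$$H_1\simeq \Ext^n_S(M(f),S)(-(n+1)(d-1)).$$
By local duality, $(H_1)_j$ is dual to $H^1_{\mm}(M(f))_{T-j}$, which has dimension $\tau(V)-H_f(T-j)$. The Euler characteristic of the complex in degree $j$ is $\gamma_j$. Hence
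$$\dim M(f)_j=\gamma_j+\tau(V)-H_f(T-j),$$
and it remains to subtract $H_f(j)$.
\endproof

The next lemma identifies all the Tjurina ideals that we need.

\begin{lem} \label{lemloc}
Split a system of coordinates at $0\in \C^n$ into disjoint groups. For each $i$, let $h_i$ be a form of degree at least $2$ in the variables of the $i$-th group, with an isolated critical point, and let $u_i$ be a unit in the local ring of $\C^n$ at $0$. Then $h=\sum_i u_ih_i$ defines an isolated weighted homogeneous singularity. Its Tjurina ideal is the ideal $K$ generated by the partial derivatives of all the $h_i$.
\end{lem}

\proof
Let $\mm_0$ be the maximal ideal of the local ring. Euler's formula gives $h_i\in \mm_0K$. Hence $h\in K$ and, for a variable $z$ in the $i$-th group,
$$\partial h/\partial z\equiv u_i\,\partial h_i/\partial z \pmod{\mm_0K}.$$
By Nakayama's lemma the partial derivatives of $h$ generate $K$. Multiplying the variables of the $i$-th group by $u_i^{1/\deg h_i}$ gives analytic coordinates in which $h=\sum_i h_i$.
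\endproof

We also use the theorem of Stanley \cite{St} and Watanabe \cite{W}: in the algebra $\C[y_1,\dots,y_v]/(y_1^k,\dots,y_v^k)$, the multiplication by $y_1+\dots+y_v$ is injective up to the middle degree $v(k-1)/2$ and surjective from the middle degree on. It has the following consequence.

\begin{lem} \label{lemW}
Fix $n\geq 2$ and set $v=n+2$. For $k$ odd, put $s=v(k-1)/2$ and
$$W=\C[y_1,\dots,y_v]/(y_1^k,\dots,y_v^k,\ y_1+\dots+y_v).$$
Then $W_j=0$ for $j>s$, and $k^{1-n}\dim W_s$ has a positive limit as $k\to\infty$.
\end{lem}

\proof
Let $c_j$ and $c'_j$ be the coefficients of $t^j$ in the $v$-th and in the $n$-th power of $1+t+\dots+t^{k-1}$ respectively. These sequences are symmetric about $s$ and about $s'=n(k-1)/2=s+1-k$. By the theorem just quoted, $W_j=0$ for $j>s$ and $\dim W_s=c_s-c_{s-1}$. Compare the coefficients of $t^{s+1}$ in
$$(1-t)^2\sum_j c_jt^j=(1-t^k)^2\sum_j c'_jt^j.$$
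Using the two symmetries, we get $c_s-c_{s-1}=c'_{s'}-c'_{s'+k}$.

Expanding $(1-t^k)^n/(1-t)^n$ shows that, for a fixed integer $x$, the number $k^{1-n}c'_{s'+xk}$ tends to
$$\beta_n(x)=\frac{1}{(n-1)!}\sum_{i=0}^n(-1)^i\binom{n}{i}\max\Big(0,\,x+\frac n2-i\Big)^{n-1}.$$
As a function of a real variable, $\beta_n$ is the $n$-fold convolution of the characteristic function of $[-1/2,1/2]$. It is even and vanishes outside $[-n/2,n/2]$. It is also strictly decreasing on $[0,n/2]$. Indeed, this is clear for $n=2$, and follows in general by induction from $\beta_{n+1}'(x)=\beta_n(x+1/2)-\beta_n(x-1/2)$. The required limit is therefore $\beta_n(0)-\beta_n(1)>0$.
\endproof

\section{Surfaces obtained from plane arrangements} \label{sec3}

In this section $n=3$, and we write $e=d-1$, so that $T=4e-4$. Let $F=\alpha_1\cdots\alpha_d$ define an arrangement of $d\geq 3$ distinct planes in $\PP^3$. The letter $L$ denotes a line lying on at least two of these planes. Let $m_L$ be the number of planes containing $L$, let $F_L$ be the product of their equations, and let $J_L\subset S$ be the ideal generated by the partial derivatives of $F_L$.

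The singular curve of a plane arrangement need not be arithmetically Cohen-Macaulay. This was observed by Musta\c t\u a and Schenck \cite{MS} and studied systematically by Migliore, Nagel and Schenck \cite{MNS}. To pass to isolated singularities we use the classical device of adding a power of a general linear form, as in \cite{Io}, and consider
\begin{equation} \label{eqf}
V: f=F+\ell^d=0.
\end{equation}
Precisely, we require that the plane $\ell=0$ meets each line $L$ in a single point $p_L$, which lies on no plane of the arrangement other than those containing $L$. We also require that $V$ is smooth outside $F=\ell=0$. By Bertini's theorem, the second condition holds once $\ell$ is multiplied by a general constant.

The singular points of $V$ are then the points $p_L$. By Lemma \ref{lemloc} they are weighted homogeneous, and the Tjurina ideal at $p_L$ is generated by $J_L$ and $\ell^e$. The ideal $J_L+(\ell^e)$ is a complete intersection supported at $p_L$, hence it is primary, and we get
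\begin{equation} \label{eqI}
I_f=\bigcap_L\big(J_L+(\ell^e)\big).
\end{equation}

To compute $H_f$ we compare $I_f$ with the ideal
$$B=(F/\alpha_1,\dots,F/\alpha_d).$$
It has height two and is generated by the maximal minors of the matrix of the $d-1$ relations
\begin{equation} \label{eqrel}
\alpha_i\cdot (F/\alpha_i)=\alpha_d\cdot(F/\alpha_d), \ \ \ 1\leq i\leq d-1.
\end{equation}
By the Hilbert-Burch theorem these relations generate all the others, and $S/B$ is Cohen-Macaulay with Hilbert series $(1-t)^{-2}\sum_{i=0}^{e-1}(i+1)t^i$.

Similarly, let $B_L$ be the ideal generated by the forms $F_L/\alpha$, where $\alpha$ runs through the linear factors of $F_L$. It is the $(m_L-1)$-st power of the ideal of $L$, and it contains $J_L$. We set
$$C_L=(B_L/J_L)(m_L-d) \ \ \text{ and } \ \ C=\bigoplus_L C_L.$$
The module $C_L$ is generated by the classes $g_{\alpha,L}$ of the forms $F_L/\alpha$, which have degree $e$ after the shift. Since $F_L$ and its partial derivatives lie in $J_L$, we have
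\begin{equation} \label{eqg}
\alpha\, g_{\alpha,L}=0 \ \ \text{ and } \ \ \sum_{\alpha|F_L}\frac{\partial\alpha}{\partial x_i}\,g_{\alpha,L}=0 \ \ \text{ for } 0\leq i\leq 3.
\end{equation}
In coordinates $x,y,\ell,u$ such that $L$ is given by $x=y=0$, the module $B_L/J_L$ is the tensor product of $\C[\ell,u]$ with the part of degree at least $m_L-1$ of the Milnor algebra of the binary form $F_L(x,y)$. Hence $C_L$ has Hilbert series
$$(1-t)^{-2}\sum_{i=0}^{m_L-3}(m_L-2-i)t^{e+i}.$$
In particular $C_L=0$ if $m_L=2$. Note that $\ell$ is a non-zero divisor on $C$, on each $S/B_L$ and on $S/B$.

In view of \eqref{eqrel} and \eqref{eqg}, there is a morphism of graded modules
$$\varphi=(\varphi_L):B\to C, \ \ \ \varphi(F/\alpha)=\sum_{L\subset\{\alpha=0\}}g_{\alpha,L}.$$
By \eqref{eqg} again, the partial derivatives of $F$ lie in $\ker\varphi$. We put $Q=\coker\varphi$ and
$$p(t)=\sum_i p_it^i=\sum_{i=0}^{e-1}(i+1)t^i+\sum_L\sum_{i=0}^{m_L-3}(m_L-2-i)t^{e+i}.$$

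\begin{prop} \label{propA}
For the surface \eqref{eqf} the following hold.

\noindent (i) $I_f=\varphi^{-1}(\ell^eC)+(\ell^e)$.

\noindent (ii) The Hilbert series of $S/I_f$ is
$$\sum_jH_f(j)t^j=\frac{(1-t^e)p(t)}{(1-t)^2}-\sum_j\dim(Q/\ell^eQ)_j\,t^j.$$

\noindent (iii) If $m_L\leq d-1$ for all $L$ and $Q_j=0$ for $j\geq 2e-4$, then
$$\nu_{2e}-\nu_{2e-1}=\sum_L(m_L-2)-d+3.$$
\end{prop}

\proof
The ring $S/(B+(\ell^e))$ is Cohen-Macaulay of dimension one, so the ideal $B+(\ell^e)$ is saturated. It is supported at the points $p_L$, and at $p_L$ it coincides with $B_L+(\ell^e)$. Hence \eqref{eqI} gives
$$(\ell^e)\subset I_f\subset B+(\ell^e).$$
For $h\in B$ one has $h=(F/F_L)\varphi_L(h)$ in $S/J_L$, as one checks on the generators of $B$. Since $F/F_L$ does not vanish at $p_L$ and $J_L+(\ell^e)$ is primary, $h$ belongs to $J_L+(\ell^e)$ if and only if $\varphi_L(h)$ is divisible by $\ell^e$ in $S/J_L$. As $\ell$ is a non-zero divisor on $S/B_L$, this means that $\varphi_L(h)\in\ell^eC_L$. Thus $B\cap I_f=\varphi^{-1}(\ell^eC)$, which proves (i).

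It follows that $(B+(\ell^e))/I_f\simeq B/(B\cap I_f)$ is isomorphic to the image of $\varphi$ in $C/\ell^eC$. Therefore
$$H_f(j)=\dim \big(S/(B+(\ell^e))\big)_j+\dim (C/\ell^eC)_j-\dim(Q/\ell^eQ)_j,$$
and (ii) follows from the Hilbert series of $S/B$ and $C$ given above.

Now we prove (iii). Write $\Delta H_f(j)=H_f(j)-H_f(j-1)$. Proposition \ref{propN} gives
\begin{equation} \label{eqdiff}
\nu_{2e}-\nu_{2e-1}=\gamma_{2e}-\gamma_{2e-1}+\Delta H_f(2e-3)-\Delta H_f(2e).
\end{equation}
By (ii) and the vanishing of $Q$, we have $\Delta H_f(j)=p_{j-e+1}+\dots+p_j$ for $j\geq 2e-3$. The bound on $m_L$ implies $p_i=0$ for $i\geq 2e-2$. Hence
$$\Delta H_f(2e-3)-\Delta H_f(2e)=p_{e-2}+p_{e-1}+p_e=2e-1+\sum_L(m_L-2).$$
On the other hand, $\gamma_{2e}-\gamma_{2e-1}$ is the coefficient of $t^{2e}$ in $(1-t^e)^4/(1-t)^3$, namely
$$\binom{2e+2}{2}-4\binom{e+2}{2}+6=3-3e.$$
Substituting these values in \eqref{eqdiff} proves (iii).
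\endproof

So we need an arrangement with many multiple lines, for which $Q$ nevertheless vanishes in high degrees. Let $b\geq 3$ and $d\geq 3b$. Set
$$\alpha_{ij}=x_0+ix_1+jx_2+ijx_3=(x_0+jx_2)+i(x_1+jx_3),$$
and consider the arrangement of $d$ planes given by
\begin{equation} \label{eqF}
F_{b,d}=\prod_{i=1}^3\prod_{j=1}^b\alpha_{ij}\cdot\prod_{i=4}^{d-3b+3}\alpha_{i1}.
\end{equation}
In the dual space, the points $(1:i:j:ij)$ lie on a smooth quadric. Three of them are collinear only if they lie on a line of this quadric, that is, if they have the same $i$ or the same $j$. The lines with $m_L\geq 3$ are therefore
$$L_i:\ x_0+ix_1=x_2+ix_3=0 \ \ \text{ for } 1\leq i\leq 3,$$
$$L'_j:\ x_0+jx_2=x_1+jx_3=0 \ \ \text{ for } 1\leq j\leq b.$$
Each $L_i$ has multiplicity $b$, the line $L'_1$ has multiplicity $d-3b+3$, and the other lines $L'_j$ have multiplicity $3$. Hence
\begin{equation} \label{eqsum}
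\dim C_e=\sum_L(m_L-2)=d+b-6.
\end{equation}

\begin{lem} \label{lemQ}
For the arrangement \eqref{eqF} one has $Q_e\neq 0$ and $Q_j=0$ for $j\geq e+b-2$.
\end{lem}

\proof
The space $B_e$ has dimension $d$. The four partial derivatives of $F_{b,d}$ are linearly independent, because the forms $\alpha_{ij}$ span $S_1$, and they lie in $\ker\varphi$. So \eqref{eqsum} gives $\dim Q_e\geq b-2>0$.

We now compute in $Q$. For $i\geq 4$ the definition of $\varphi$ gives $g_{\alpha_{i1},L'_1}=0$. For $i\leq 3$ it gives $g_{\alpha_{ij},L'_j}=-g_{\alpha_{ij},L_i}$, and we denote this element by $g_{ij}$. The $g_{ij}$ generate $Q$. The relations \eqref{eqg} for the line $L'_j$ and the variables $x_0,x_1$ read
$$g_{1j}+g_{2j}+g_{3j}=g_{1j}+2g_{2j}+3g_{3j}=0.$$
Setting $g_j=g_{1j}$, we get $g_{2j}=-2g_j$ and $g_{3j}=g_j$. It follows that $g_j$ is killed by both $\alpha_{1j}$ and $\alpha_{2j}$, that is
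\begin{equation} \label{eqact}
x_0g_j=-jx_2g_j \ \ \text{ and } \ \ x_1g_j=-jx_3g_j.
\end{equation}
In particular $g_1,\dots,g_b$ generate $Q$ over $\C[x_2,x_3]$. The relations \eqref{eqg} for the line $L_1$ and the variables $x_0,x_2$ are
\begin{equation} \label{eqrow}
\sum_{j=1}^b g_j=\sum_{j=1}^b jg_j=0.
\end{equation}
Let $\mu$ be a monomial of degree $r\geq b-2$ in $x_2,x_3$. Multiply \eqref{eqrow} by the monomials obtained from $\mu$ by replacing some factors $x_2$ by $x_0$ and some factors $x_3$ by $x_1$. Using \eqref{eqact}, we get
$$\sum_{j=1}^b j^a\mu g_j=0 \ \ \text{ for } 0\leq a\leq r+1.$$
Since $r+1\geq b-1$, this Vandermonde system forces $\mu g_j=0$ for all $j$. Hence $Q_{e+r}=0$.
\endproof

\begin{thm} \label{thmS}
Let $b\geq 3$ and $d\geq 3b$, and let $\ell$ be a general linear form. Then the surface $V:f=F_{b,d}+\ell^d=0$ in $\PP^3$ has only isolated weighted homogeneous singularities, $T/2=2d-4$, and the following hold.

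\noindent (i) $\nu_{2d-2}-\nu_{2d-3}=b-3$.

\noindent (ii) The module $N(f)$ has a minimal generator of degree $2d-2$.

In particular, there are Jacobian modules of surfaces without the Lefschetz property for every $d\geq 9$, and with a non-unimodal Hilbert function for every $d\geq 12$.
\end{thm}

\proof
The singularities were described after \eqref{eqf}. All the multiplicities $m_L$ are at most $d-6$, and $e+b-2\leq 2e-4$. So Lemma \ref{lemQ} allows us to apply Proposition \ref{propA} (iii), and (i) follows from \eqref{eqsum}.

To prove (ii), consider the ideal $I'=\ker\varphi+(\ell^e)$. It satisfies $J_f\subset I'\subset I_f$. The module $\ell^eC$ is zero in degrees less than $2e$, so $I'$ and $I_f$ agree in these degrees by Proposition \ref{propA} (i). It is thus enough to find an element of degree $2e$ in $I_f\setminus I'$.

By Lemma \ref{lemQ} there is an element $c\in C_e$ which is not in the image of $\varphi$, and there is an element $h\in B_{2e}$ with $\varphi(h)=\ell^ec$. Then $h\in I_f$. Suppose that $h=h'+\ell^eh''$ with $h'\in\ker\varphi$. Then $\ell^eh''\in B$, hence $h''\in B$ and $\ell^ec=\ell^e\varphi(h'')$. This gives $c=\varphi(h'')$, a contradiction.

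The final claims follow by taking $b=3$ in (ii) and $b=4$ in (i).
\endproof

\begin{rk} \label{rkS}
(i) For $b=3$ the spaces $N(f)_{2d-3}$ and $N(f)_{2d-2}$ have the same dimension, and no linear form gives a surjection between them. So even the weaker requirement that a general linear form has maximal rank in each degree fails for every $d\geq 9$.

(ii) Letting $b$ grow, we see that the inequality \eqref{uni} can fail by an arbitrarily large amount.
\end{rk}

\begin{ex} \label{exS}
The surface \eqref{ex12} is the case $b=4$, $d=12$. The arrangement has $3$ quadruple lines, $4$ triple lines and $36$ double lines. Hence $V$ has $43$ singular points and $\tau(V)=11\cdot(3\cdot 9+4\cdot 4+36)=869$. Here
$$p(t)=1+2t+\dots+11t^{10}+10t^{11}+3t^{12},$$
and $Q_j=0$ for $j\geq 13$. Propositions \ref{propA} (ii) and \ref{propN} give the following values.
$$
\begin{array}{c|ccccccccc}
j&16&17&18&19&20&21&22&23&24\\ \hline
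\gamma_j&745&804&850&880&891&880&850&804&745\\
H_f(j)&701&752&795&829&853&866&869&869&869\\
\nu_j&44&52&55&54&54&54&55&52&44
\end{array}
$$
\end{ex}

\section{Examples in all higher dimensions} \label{sec4}

Adding the $d$-th power of a new variable to $f$ multiplies the Hilbert series of $N(f)$ by $1+t+\dots+t^{d-2}$, and this may restore unimodality. We therefore use a different construction in higher dimensions.

Fix $n\geq 4$, set $v=n+2$ and write
$$S=R/(y_1+\dots+y_v), \ \ \text{ where } R=\C[y_1,\dots,y_v].$$
The indices of the $y_i$ are taken modulo $v$. Consider the $v$ monomials of degree $n$
$$\mu_i=\frac{y_1\cdots y_v}{y_iy_{i+1}},$$
and for $k\geq 1$ let $P_k=(\mu_1^k,\dots,\mu_v^k)\subset S$. The resolution in the next lemma comes from a cellular resolution supported on a polygon, in the sense of Bayer and Sturmfels \cite{BS}.

\begin{lem} \label{lemP}
The module $S/P_k$ has a minimal free resolution
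$$0\to S(-vk)\to S(-(v-1)k)^v\to S(-(v-2)k)^v\to S,$$
in which the entries of the leftmost map are $y_1^k,\dots,y_v^k$. In particular, $S/P_k$ has depth $n-2$.
\end{lem}

\proof
We first work over $R$. Label the vertices of a convex $v$-gon cyclically by the monomials $\mu_i^k$. Label the edge joining $\mu_{i-1}^k$ and $\mu_i^k$ by $(y_1\cdots y_v/y_i)^k$, and the two-dimensional cell by $(y_1\cdots y_v)^k$. The labelled cellular chain complex is a multigraded complex of free $R$-modules of the stated shape.

Its component in the multidegree of a monomial $\mu$ is the augmented chain complex of the union of the cells whose labels divide $\mu$. Let $E$ be the set of indices $i$ such that $y_i^k$ does not divide $\mu$. The union in question is the whole polygon if $E=\emptyset$, a closed edge if $E$ has one element, and a vertex if $E$ consists of two consecutive indices. In all other cases it is empty. Hence the complex resolves $R/(\mu_1^k,\dots,\mu_v^k)$.

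This module has depth $v-3>0$, so its associated primes are generated by proper subsets of the variables. Thus $y_1+\dots+y_v$ is a non-zero divisor on it, and the complex remains exact after tensoring with $S$. The depth of $S/P_k$ is given by the Auslander-Buchsbaum formula.
\endproof

\begin{thm} \label{thmH}
Let $n\geq 4$. For every sufficiently large $d$ there is a hypersurface $V:f=0$ of degree $d$ in $\PP^n$ with exactly $(n+2)(n-1)/2$ singular points, all of Brieskorn-Pham type, such that
$$\nu_{q+1}>\nu_q \ \ \text{ for } q=\lceil T/2\rceil.$$
In particular, the Hilbert function of $N(f)$ is not unimodal, and $N(f)$ does not have the Lefschetz property.
\end{thm}

\proof
All the implied constants below depend only on $n$. Let $k$ be the smallest odd integer such that $s=v(k-1)/2\geq d/2$. Then $s=d/2+O(1)$ and $k=d/(n+2)+O(1)$, so $n(k+1)\leq d$ for $d$ large. We claim that, for $d$ large,
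$$(n-2)(s+1)\leq q-s\leq (n-2)(d-1).$$
The first inequality holds because its two sides are $(n-2)d/2+O(1)$ and $nd/2+O(1)$. The second one follows from $q-s\leq (T+1-d)/2=(nd-2n-1)/2$ and $n\geq 4$. We can therefore choose integers $e_1,\dots,e_{n-2}$ such that
\begin{equation} \label{eqe}
s+1\leq e_a\leq d-1 \ \text{ for all } a, \ \ \text{ and } \ \ e_1+\dots+e_{n-2}=q-s.
\end{equation}

Let $\ell_1,\dots,\ell_{n-2}$ be general linear forms. By Lemma \ref{lemP} they form a regular sequence on $S/P_k$. They define a plane in $\PP^n$ on which the hyperplanes $y_i=0$ cut $v$ distinct lines, no three of them concurrent. Let $f$ be a general form of degree $d$ in the ideal
$$G=P_{k+1}+(\ell_1^{e_1+1},\dots,\ell_{n-2}^{e_{n-2}+1}),$$
and set
$$A=S/\big(P_k+(\ell_1^{e_1},\dots,\ell_{n-2}^{e_{n-2}})\big).$$

We first show that $A$ defines the singular subscheme of $V$. Both $G$ and the ideal defining $A$ vanish exactly at the $v(v-3)/2$ points
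$$p_{ij}:\ y_i=y_j=\ell_1=\dots=\ell_{n-2}=0,$$
where $i$ and $j$ are distinct and not consecutive modulo $v$. The ideal $G$ is generated in degrees at most $d$, so $V$ is smooth outside these points by Bertini's theorem. In an affine chart around $p_{ij}$, the functions $y_i,y_j,\ell_1,\dots,\ell_{n-2}$ are coordinates, and the ideals $P_k$ and $P_{k+1}$ are locally equal to $(y_i^k,y_j^k)$ and $(y_i^{k+1},y_j^{k+1})$. Since $G_d$ generates $G$ locally and $f$ is general, the local equation of $V$ is
$$uy_i^{k+1}+u'y_j^{k+1}+\sum_{a=1}^{n-2}u_a\ell_a^{e_a+1},$$
where $u$, $u'$ and the $u_a$ are units. By Lemma \ref{lemloc} and its proof, this is a Brieskorn-Pham singularity with Tjurina ideal $(y_i^k,y_j^k,\ell_1^{e_1},\dots,\ell_{n-2}^{e_{n-2}})$. Consequently
\begin{equation} \label{eqA}
S/I_f=A/H^0_{\mm}(A).
\end{equation}

Next we compute $H^0_{\mm}(A)$. The powers $\ell_a^{e_a}$ form a regular sequence on $S/P_k$. So the tensor product of their Koszul complex with the resolution of Lemma \ref{lemP} is a free resolution of $A$, of length $n+1$. Its last term is $S(-\sigma)$, where $\sigma=vk+q-s$, and the entries of its last map are, up to sign, the $y_i^k$ and the $\ell_a^{e_a}$. Let $W=S/(y_1^k,\dots,y_v^k)$ be the algebra of Lemma \ref{lemW}. Since $e_a>s$, the forms $\ell_a^{e_a}$ vanish in $W$. Hence
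$$\Ext^{n+1}_S(A,S)\simeq W(\sigma).$$
We have $\sigma-n-1=s+q+1$, so local duality gives
$$\dim H^0_{\mm}(A)_j=\dim W_{s+q+1-j}.$$
Put $a_j=\dim A_j$. Lemma \ref{lemW} and \eqref{eqA} now yield
\begin{equation} \label{eqH}
H_f(j)=a_j \ \text{ for } j\leq q, \ \ \text{ and } \ \ H_f(q+1)=a_{q+1}-\dim W_s.
\end{equation}

Set $\rho_j=\gamma_j-a_j-a_{T-j}$. Since $T-q\leq q$, Proposition \ref{propN} and \eqref{eqH} give
\begin{equation} \label{eqjump}
\nu_{q+1}-\nu_q=\dim W_s+(\rho_{q+1}-\rho_q).
\end{equation}
The symmetry $\rho_j=\rho_{T-j}$ shows that $\rho_{q-1}=\rho_{q+1}$ if $T$ is even, and that $\rho_{q-1}=\rho_q$ if $T$ is odd. In both cases
$$|\rho_{q+1}-\rho_q|\leq|\rho_{q+1}-2\rho_q+\rho_{q-1}|.$$
The second differences of the sequences $\gamma_j$ and $a_j$ are the coefficients of the series
$$\frac{(1-t^{d-1})^{n+1}}{(1-t)^{n-1}} \ \ \text{ and } \ \ \frac{\big(1-vt^{(v-2)k}+vt^{(v-1)k}-t^{vk}\big)\prod_a(1-t^{e_a})}{(1-t)^{n-1}}.$$
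In each numerator, the sum of the absolute values of the coefficients is bounded in terms of $n$. The coefficients of $(1-t)^{1-n}$ in degrees at most $T$ are $O(d^{n-2})$. It follows that $\rho_{q+1}-\rho_q=O(d^{n-2})$.

On the other hand, by Lemma \ref{lemW} there is a constant $c>0$, depending only on $n$, such that $\dim W_s\geq c\,d^{n-1}$ for $d$ large. So the right hand side of \eqref{eqjump} is positive for all large $d$.
\endproof

Combining Theorems \ref{thmS} and \ref{thmH} with the theorem of Dimca and Popescu recalled in the Introduction, we get a complete answer to Question \ref{q}.

\begin{cor} \label{corAll}
For an integer $n\geq 2$ the following are equivalent.

\noindent (i) The Jacobian module of every hypersurface with isolated singularities in $\PP^n$ has the Lefschetz property.

\noindent (ii) The Jacobian module of every hypersurface with isolated weighted homogeneous singularities in $\PP^n$ has a unimodal Hilbert function.

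\noindent (iii) $n=2$.
\end{cor}

\begin{rk} \label{rksmooth}
All the hypersurfaces constructed here are singular. They do not decide the Lefschetz property for the Milnor algebras of smooth hypersurfaces.
\end{rk}

\end{document}
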